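\documentclass{epl2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{When do superparamagnetic spins become classical?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{When do superparamagnetic spins become classical?}
\institute{}
\pacs{75.50.Tt}{Fine particle systems}
\pacs{75.45.+j}{Macroscopic quantum phenomena in magnetic systems}
\pacs{75.50.Xx}{Molecular magnets}

\abstract{
The thermal activation rate of a uniaxial spin $S$ coupled to transverse phonons is obtained in closed form for $S\rightarrow\infty$, in a field of arbitrary direction. The result retains the coherence between the wells. It holds on and between tunneling resonances and covers the turnover from the secular regime to transition-state theory. In the secular regime the prefactor is $\Gamma_0\propto S^2|\sin\pi k|^{-\hbar\omega_b/(\pi k_{\rm B}T)}$, where $\omega_b$ is the barrier frequency and $k$ is the bias in units of the resonance spacing. The anomalous sensitivity of $\Gamma_0$ to a small transverse field $h_x$, in contrast, is classical. Its asymptotic laws are $S^2h_x^{5/2}$ without bias and $S^2h_x^{3/2}$ with bias, whereas the exponents 2 and 0.85 found numerically earlier lie in a crossover that is calculated here.
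}

\maketitle

A single-domain magnetic particle with an easy axis has two stable orientations of its total spin. Thermal agitation carries the spin from one to the other at the rate $\Gamma=\Gamma_0\exp[-\Delta U/(k_{\rm B}T)]$. The barrier $\Delta U$ is a static property, while the prefactor $\Gamma_0$ depends on how the spin exchanges energy with its surroundings.

In the theory going back to N\'eel \cite{neel} and Brown \cite{brown} the spin is a classical vector with a phenomenological damping constant. Its damping regimes are well understood \cite{review}, including the crossovers caused by a weak transverse field \cite{gkcc}.

Garanin \cite{garanin} replaced the damping constant by the parameter-free coupling of the spin to lattice rotations \cite{chu,cgs} and solved the quantum rate equations numerically for $S\le80$, midway between tunneling resonances. He found $\Gamma_0\propto S^2$ over a wide range of the reduced transverse field $h_x$. At small $h_x$ he found $\Gamma_0\propto S^{3/2}h_x^2$ without bias and $\Gamma_0\propto S^{3/2}h_x^{0.85}$ at strong bias. The last exponent was left unexplained, and it was left open whether any classical stochastic model can describe these effects.

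The available analytical methods each cover a part of this problem. Rate equations have been solved for a spin without transverse field \cite{zueco}. Quantum transition-state theory for spins \cite{kct,mkb} assumes equilibrium up to the top of the barrier. Depletion of the top levels is described by the turnover theory of Mel'nikov and Meshkov \cite{mm} and by its quantum versions \cite{lo,mel,rp} (see also Ref.~\cite{va}), in which the barrier enters through its transmission probability. Repeated passages then do not interfere, and there are no resonances. Resonances have been treated level by level for molecular magnets \cite{gc} and for the Kerr-cat double well \cite{su}, and numerically with the nonsecular density matrix equation \cite{dme}.

The aim of this Letter is to solve the model of Ref.~\cite{garanin} for large $S$ with depletion and interference taken into account together. I follow the idea of Refs.~\cite{lo,mel} of tracing the energy distribution from one approach to the barrier to the next, but keep the full $2\times2$ density matrix in the space of the two wells. The resulting equations turn out to be exactly solvable, and the answer is Eq.~(\ref{main}). The reduction to these equations is the leading order of a matched semiclassical expansion, with small parameters given below. It is not a rigorous limit theorem.

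With the fields in energy units, the spin Hamiltonian and the one-phonon coupling are
\begin{equation}
\hat H_S=-DS_z^2-H_zS_z-H_xS_x,\qquad
\hat H_{\rm s-ph}=i[-DS_z^2,\mathbf S]\cdot\delta\bm\phi ,
\end{equation}
where $\delta\bm\phi$ is the local rotation of the lattice. Resonances occur at integer $k\equiv H_z/D$. Since $\langle m+1|S_+|m\rangle^2=\bar S^2-(m+1/2)^2$ with $\bar S=S+1/2$, the classical spin of the WKB approximation has length $\bar S$. I set $\hbar=k_{\rm B}=1$, measure energies and frequencies in units of $\omega_0=2D\bar S$, and write $\mathbf h=\mathbf H/\omega_0$. For the unit vector $\mathbf s=(x,y,z)$ the energy is $\bar S\varepsilon$, and
\begin{equation}
\varepsilon=-\tfrac12z^2-h_zz-h_xx,\qquad
\dot{\mathbf s}=\mathbf s\times\mathbf h+\bm\xi,\qquad
\bm\xi=z\,\mathbf s\times\mathbf e_z .
\label{eom}
\end{equation}
The coupling is $\bar S\bm\xi\cdot\delta\bm\phi$. The components of $\bar S\delta\bm\phi$ are uncorrelated and have the spectrum
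\begin{equation}
J(\omega)=\frac{2\nu\omega^3}{1-e^{-\omega/T}},\qquad
\nu=\frac{\bar S^2}{24\pi}\left(\frac{\omega_0}{\Omega_t}\right)^4 .
\label{J}
\end{equation}
Here $\Omega_t=(\rho_0v_t^5/\hbar)^{1/4}$ is fixed by the mass density $\rho_0$ and the speed of transverse sound $v_t$. The golden-rule rates $J(E_\alpha-E_\beta)|\bm\xi_{\beta\alpha}|^2$ are those of Ref.~\cite{garanin}, whose normalization rate is $\tilde\Gamma\cong2\nu$. As in that work, the particle is pointlike, and Raman processes and the cutoff-dependent reactive response of the lattice are omitted.

Consider first the limit $S\rightarrow\infty$ at fixed $T$, $\nu$, fractional part of $k$, and $\mathbf h$ inside the Stoner-Wohlfarth astroid, with $h_x>0$. The temperature is assumed to exceed that of the crossover to tunneling from deep levels \cite{ghc}. Escape is then controlled by energies $E=O(1)$, counted from the saddle point. The corresponding orbits are close to the separatrix, which consists of two loops $j=\pm1$ around the two wells.

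At the saddle $(x_s,0,z_s)$ one can write $h_x=\mu x_s$ and $h_z=-(1-\mu)z_s$. With $\zeta=z-z_s$, energy conservation on the separatrix reads $h_x(x-x_s)=-\mu z_s\zeta-\zeta^2/2$. Together with $\dot z=-h_xy$ and $|\mathbf s|=1$ this gives
\begin{equation}
\dot\zeta^2=\zeta^2\left(\lambda^2-\mu z_s\zeta-\zeta^2/4\right),\qquad
\lambda^2=\mu(x_s^2-\mu),
\end{equation}
so that $\lambda=\omega_b/\omega_0$ is the barrier frequency. The two loops are
\begin{equation}
\zeta_j(t)=\frac{2\lambda\sin\gamma_j}{\cosh\lambda t+\cos\gamma_j},\qquad
\int dt\,e^{i\omega t}\zeta_j(t)=4\pi\frac{\sinh(\gamma_j\omega/\lambda)}{\sinh(\pi\omega/\lambda)},
\end{equation}
where $\cot\gamma_+=\mu z_s/\lambda$, $0<\gamma_+<\pi$, and $\gamma_-=\gamma_+-\pi$. The other components are $y=-\dot\zeta_j/h_x$ and $x-x_s=-(\lambda/h_x)\,\partial\zeta_j/\partial\gamma_j$. The Fourier transform of $\bm\xi=\dot{\mathbf s}-\mathbf s\times\mathbf h$, with its static value at the saddle subtracted, is therefore
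\begin{equation}
\begin{aligned}
\xi_{jx}&=\frac{4\pi i\omega}{h_x}\,
\frac{\omega\cosh(\gamma_j\omega/\lambda)-h_z\sinh(\gamma_j\omega/\lambda)}{\sinh(\pi\omega/\lambda)},\\
\xi_{jy}&=\frac{4\pi}{h_x}\,
\frac{(\omega^2-h_x^2)\sinh(\gamma_j\omega/\lambda)-h_z\omega\cosh(\gamma_j\omega/\lambda)}{\sinh(\pi\omega/\lambda)},
\end{aligned}
\label{xi}
\end{equation}
and $\xi_{jz}=0$. All products $\bm\xi_j\cdot\bm\xi_{j'}^*$ are real and even in $\omega$.

Up to a common constant, the WKB phase gained on an orbit in well $j$ is $\bar S\Theta_j$, where $\Theta_j$ is the enclosed solid angle. One has $\partial\Theta_j/\partial\varepsilon=\oint_jdt$ and $\partial\Theta_j/\partial h_x=\oint_jx\,dt$. At any energy $h_xx=-R(z)$ and $\dot z^2=h_x^2(1-z^2)-R^2$, with $R=\varepsilon+h_zz+z^2/2$. The two orbits encircle the two cuts of $\dot z$ in the complex $z$ plane, so the difference of two such integrals is a residue at infinity. There $\dot z=\pm iR\,[1+O(z^{-2})]$, and neither $dz/\dot z$ nor $x\,dz/\dot z$ has a residue. Hence $\Theta_+-\Theta_-$ does not depend on $\varepsilon$ or $h_x$. At $h_x=0$ the orbits are the circles $z=z_\pm$ with $z_++z_-=-2h_z$, and $\Theta_\pm=2\pi(1\mp z_\pm)$. Thus
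\begin{equation}
\bar S(\Theta_+-\Theta_-)=4\pi\bar Sh_z=2\pi k .
\label{phase}
\end{equation}
In particular, the two loops take the same time, $\tau\cong\lambda^{-1}\ln S$. Waves that separate at the saddle return to it together and can interfere, even at strong bias.

Now surround the saddle by a disk of radius $d$, with $S^{-1/2}\ll d\ll S^{-1/3}$. Inside the disk the cubic terms of the Hamiltonian give a phase of order $Sd^3$, and the probability of a phonon process is at most of order $\nu d^2\ln S$. Outside it the corrections to the WKB approximation and the relative deviations of the orbits from the separatrix are of order $1/(Sd^2)$. All three quantities vanish for $S\rightarrow\infty$. The motion thus reduces to two alternating steps: elastic scattering by a parabolic barrier, and passage of a loop, during which the spin is a prescribed classical source of phonons.

Different loops act on the phonons independently. Indeed, their cross terms contain $\int d\omega\,J\,\bm\xi_j\cdot\bm\xi_{j'}^*\,e^{in\omega\tau}$ with $n\neq0$. The factor multiplying the exponential is analytic in a strip around the real axis, so these terms vanish as a power of $1/S$. By Poisson summation, the same estimate allows sums over levels to be replaced by integrals over energy.

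Let $\rho_{jj'}(E)\,dE/(2\pi)$ be the stationary density matrix of the flux in the loops. The labels ``in'' and ``out'' will refer to the flux approaching and leaving the saddle. A parabolic barrier transmits the spin into the other loop with probability $(1+e^{-2\pi E/\lambda})^{-1}$, and its reflection and transmission amplitudes are in quadrature \cite{connor}. In terms of Pauli matrices,
\begin{equation}
\rho^{\rm out}=e^{i\chi\sigma_1}\rho^{\rm in}e^{-i\chi\sigma_1},\qquad
\tan\chi=e^{\ell E},\qquad \ell\equiv\pi/\lambda .
\label{saddle}
\end{equation}

On loop $j$ the phonons are acted on by a displacement operator $\hat D_j$, and the spin loses the energy $\omega$ that they gain. Tracing out the phonons and using Eq.~(\ref{phase}) gives
\[
\rho^{\rm in}_{jj'}(E)=e^{i\pi k(j-j')}\int d\omega\,W_{jj'}(\omega)\,\rho^{\rm out}_{jj'}(E+\omega).
\]
The Fourier transform of $W_{jj'}$ is the Gaussian thermal average
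\begin{align*}
\int d\omega\,W_{jj'}e^{-i\omega t}
&=\left\langle \hat D_{j'}^\dagger e^{-i\hat H_{\rm ph}t}\hat D_je^{i\hat H_{\rm ph}t}\right\rangle\\
&=\exp\int\frac{d\omega}{2\pi}J(\omega)\left[\bm\xi_j\cdot\bm\xi_{j'}^*e^{-i\omega t}-\frac{|\bm\xi_j|^2+|\bm\xi_{j'}|^2}{2}\right],
\end{align*}
where $\hat H_{\rm ph}$ is the free-phonon Hamiltonian. The substitution $\rho=e^{-q_0E}\psi$ with $q_0\equiv1/(2T)$ makes the kernel symmetric,
\begin{equation}
\psi^{\rm in}_{jj'}=e^{-A_{jj'}+i\pi k(j-j')}\psi^{\rm out}_{jj'} .
\label{loop}
\end{equation}
Here $A_{jj'}$ is the operator that multiplies the Fourier component $e^{ipE}$ by
\begin{equation}
A_{jj'}(p)=\nu\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\frac{\omega^3}{\sinh q_0\omega}
\left[\frac{|\bm\xi_j|^2+|\bm\xi_{j'}|^2}{2}\cosh q_0\omega-\bm\xi_j\cdot\bm\xi_{j'}^*\cos p\omega\right].
\label{A}
\end{equation}
For real $p$ these functions are smooth, even, and confined between positive constants. The functions $A_j\equiv A_{jj}$ describe energy relaxation and vanish at $p=\pm iq_0$. The function $B\equiv A_{+-}$ describes the loss of coherence between the wells.

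Well below the barrier each well is in equilibrium, $\rho_{jj}=F_je^{-E/T}$. For a well with population $N_j$, depth $\Delta U_j$, and precession frequency $\omega_j$ at the bottom, $F_j=2N_j\sinh(\omega_j/2T)e^{-\Delta U_j/T}$. The boundary condition is that $\psi-{\rm diag}(F_+,F_-)e^{-q_0E}$ be square integrable. The net flow out of the $+$ well is
\begin{equation}
-\dot N_+=\int\frac{dE}{2\pi}e^{-q_0E}g(E)\equiv\frac{T\Lambda}{2\pi}(F_+-F_-),\qquad
g\equiv\psi_{++}^{\rm in}-\psi_{++}^{\rm out},
\label{flux}
\end{equation}
which defines $\Lambda$. The relaxation rate is then
\begin{equation}
\Gamma=\frac{T\Lambda}{\pi}\sum_{j=\pm}\sinh\frac{\omega_j}{2T}\,e^{-\Delta U_j/T}.
\label{Gamma}
\end{equation}

To find $\Lambda$, write $\psi=(\psi_0+\sum_{i=1}^3\psi_i\sigma_i)/2$, and let $P$ and $Q$ be the half-sums of the in and out values of $\psi_3$ and $\psi_2$, respectively. Equation (\ref{saddle}) conserves $\psi_0$ and $\psi_1$ and multiplies $\psi_3+i\psi_2$ by $e^{2i\chi}$. Since $(e^{2i\chi}-1)/(e^{2i\chi}+1)=i\tan\chi$, this rotation is equivalent to
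\begin{equation}
g=e^{\ell E}Q,\qquad \psi_2^{\rm out}-\psi_2^{\rm in}=2e^{\ell E}P .
\label{cayley}
\end{equation}
The energy now enters only through an exponential, which is what makes the problem solvable.

Each component of Eq.~(\ref{loop}) has the form $f^{\rm in}=e^{-C}f^{\rm out}$, or $f^{\rm in}+f^{\rm out}=-\coth(C/2)(f^{\rm in}-f^{\rm out})$. Apply this first to $f=\psi_{jj}-F_je^{-q_0E}$, for which $f^{\rm in}-f^{\rm out}=jg$. Then apply it to $f=\psi_1-i\psi_2$, for which $C=B-2\pi ik$ and $f^{\rm in}-f^{\rm out}=2ie^{\ell E}P$, and take the imaginary part. One obtains
\begin{equation}
g=-a\left[P-(F_+-F_-)e^{-q_0E}\right],\qquad
g=e^{\ell E}\,b\,e^{\ell E}P ,
\label{closed}
\end{equation}
where the operators $a$ and $b$ multiply Fourier components by
\begin{equation}
a(p)=\frac{2}{\coth(A_+/2)+\coth(A_-/2)},\qquad
b(p)=\frac{\sinh B}{\cosh B-\cos2\pi k}.
\label{ab}
\end{equation}

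Define $\Psi(q)=\int dE\,e^{qE}P$ for $q_0<{\rm Re}\,q<\ell$. This strip exists for $T>\lambda/(2\pi)$, which holds above the tunneling crossover. By the boundary condition, $\Psi$ continues to $0<{\rm Re}\,q<\ell$ with a single pole at $q_0$, of residue $F_+-F_-$. Its limit on the imaginary axis is the Fourier transform of the square bracket in Eq.~(\ref{closed}). For $-\ell<{\rm Re}\,q<0$ define $\Psi(q)=-\int dE\,e^{qE}g$, which is analytic because $g$ and $Q=e^{-\ell E}g$ are square integrable. Equations (\ref{closed}) become
\begin{equation}
\Psi(ip-0)=a(p)\Psi(ip+0),\qquad
\Psi(ip-\ell)=-b(p)\Psi(ip+\ell).
\label{RH}
\end{equation}
Both factors are removed by the odd, $2\ell$-periodic function
\begin{equation}
M(q)=-\frac{\lambda\sin\lambda q}{4\pi}\int_{-\infty}^{\infty}dp
\left[\frac{\ln a(p)}{\cosh\lambda p-\cos\lambda q}+\frac{\ln b(p)}{\cosh\lambda p+\cos\lambda q}\right].
\end{equation}
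Indeed, $\sin\lambda q/(\cosh\lambda p-\cos\lambda q)$ is the part of $\cot[\lambda(q-ip)/2]$ that is even in $p$. The Plemelj formula thus gives $M(ip-0)-M(ip+0)=\ln a$ and, in the same way, $M(ip-\ell+0)-M(ip+\ell-0)=\ln b$. The real part of $M$ is bounded, since $\ln a$ and $\ln b$ are real and bounded.

It follows that $\Psi e^{-M}$ extends to a meromorphic function that changes sign under $q\rightarrow q+2\ell$, has one pole in each strip of width $2\ell$, and is bounded at large $|{\rm Im}\,q|$. By Liouville's theorem it is fixed by its residue:
\begin{equation}
\Psi(q)=(F_+-F_-)\,\frac{(\lambda/2)\,e^{M(q)-M(q_0)}}{\sin[\lambda(q-q_0)/2]} .
\end{equation}
The integral in Eq.~(\ref{flux}) is $-\Psi(-q_0)/(2\pi)$. With $u\equiv\lambda/(2T)=\hbar\omega_b/(2k_{\rm B}T)$, the result is
\begin{equation}
\boxed{\;\Lambda=\frac{u}{\sin u}\exp\left\{\frac{\lambda\sin u}{2\pi}\int_{-\infty}^{\infty}dp
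\left[\frac{\ln a(p)}{\cosh\lambda p-\cos u}+\frac{\ln b(p)}{\cosh\lambda p+\cos u}\right]\right\}.\;}
\label{main}
\end{equation}
Together with Eqs.~(\ref{xi}), (\ref{A}), (\ref{Gamma}), and (\ref{ab}), this gives the rate in quadratures.

For $\nu\rightarrow\infty$ one has $a,b\rightarrow1$, and only the factor $u/\sin u$ of quantum transition-state theory remains. If coherence is discarded by setting $B=\infty$, then $b=1$ and one is left with a depopulation factor of the type found in Refs.~\cite{lo,mel,rp}. The term with $\ln b$ is the new one. For small $B$ and a small detuning $\delta k$ from a resonance, $b\cong2B/[B^2+(2\pi\delta k)^2]$ has the Lorentzian form known for a single pair of levels \cite{gc}.

The two kernels in Eq.~(\ref{main}), with their common coefficient, integrate to $1-u/\pi$ and $u/\pi$. For $\nu\rightarrow0$ and noninteger $k$,
\begin{equation}
a=\frac{A_+A_-}{A_++A_-},\qquad b=\frac{B}{2\sin^2\pi k},
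\label{absec}
\end{equation}
and both are proportional to $\nu$. Consequently
\begin{equation}
\Lambda=\nu\,|\sin\pi k|^{-\lambda/(\pi T)}\,\Lambda_1(\mathbf h,T),
\label{secular}
\end{equation}
where $\Lambda_1$ is Eq.~(\ref{main}) evaluated with Eq.~(\ref{absec}) at $\nu=1$ and $k=1/2$. Since $\nu\propto S^2$, this yields the $S^2$ law of Ref.~\cite{garanin} and determines its scaling function. Interference is essential here: with $b=1$ one would obtain $S^{2-\lambda/(\pi T)}$ instead. The factor $|\sin\pi k|^{-\lambda/(\pi T)}$ is a quantum effect that does not fade with increasing $S$ in the secular regime. Its divergence is cut off at $\delta k\sim B$. Exactly on resonance $b=\coth(B/2)$, so that $\Lambda\propto\nu^{1-\lambda/(\pi T)}$ for small $\nu$.

In Ref.~\cite{garanin} the limit $\nu\rightarrow0$ is taken first, so it is worth deriving Eq.~(\ref{secular}) directly from the rate equations. The amplitudes $c=(c_+,c_-)$ of an eigenstate at the midpoints of the two loops form a unit eigenvector of
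\[
e^{i\pi k\sigma_3/2}e^{i\chi\sigma_1}e^{i\pi k\sigma_3/2}
=\cos\chi\cos\pi k+i(\sigma_1\sin\chi+\sigma_3\cos\chi\sin\pi k).
\]
There are thus two ladders of levels, each of density $\tau/(2\pi)$. Any mixture of them has $\psi_2=0$ and $\psi_1=e^{\ell E}\psi_3/\sin\pi k$. The matrix elements are $\bm\xi_{\beta\alpha}=\tau^{-1}\sum_jc_j^\beta c_j^\alpha\,\bm\xi_j(E_\alpha-E_\beta)$. With sums replaced by integrals, the stationary rate equations state that the matrix with elements $A_{jj'}\psi_{jj'}$ has zero expectation value in both eigenvectors:
\[
A_+\psi_{++}+A_-\psi_{--}=0,\qquad
A_+\psi_{++}-A_-\psi_{--}+\frac{e^{\ell E}}{\sin\pi k}B\psi_1=0 .
\]
With $g=-A_+\psi_{++}$ and $P=\psi_3$ these are Eqs.~(\ref{closed}) and (\ref{absec}). The two orders of limits therefore agree.

Consider next $\lambda\ll T$. The weight of $\ln b$ vanishes, and the first kernel in Eq.~(\ref{main}) becomes $q_0/[\pi(p^2+q_0^2)]$. Expansion of Eq.~(\ref{A}) gives
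\begin{equation}
A_j=T\Delta_j(p^2+q_0^2),\qquad
\Delta_j=\nu\oint_jdt\,|\ddot{\bm\xi}|^2=\nu\int\frac{d\omega}{2\pi}\,\omega^4|\bm\xi_j|^2 .
\label{Delta}
\end{equation}
This describes a Gaussian energy loss per loop with mean $\Delta_j$ and variance $2T\Delta_j$. Equation (\ref{main}) becomes the classical double-well formula of Ref.~\cite{mm}, and for $\Delta_j\ll T$ it gives $\Lambda^{-1}=T/\Delta_++T/\Delta_-$.

The same loss statistics follows from the classical stochastic equation
\begin{equation}
\dot{\mathbf s}=\mathbf s\times[\mathbf h+(\mathbf n\cdot\mathbf s)\mathbf n],\qquad
\mathbf n=\mathbf e_z+\delta\bm\phi\times\mathbf e_z,\qquad
\bar S\delta\bm\phi=-\nu\frac{d^3\bm\xi}{dt^3}+\mathbf f(t).
\label{langevin}
\end{equation}
Here the components of $\mathbf f$ are independent Gaussian noises with spectrum $2\nu T\omega^2$, and the third derivative is evaluated with the undamped Eq.~(\ref{eom}). To first order in $\delta\bm\phi$ one has $\dot E=-\bar S\delta\bm\phi\cdot\dot{\bm\xi}$, and integration over a loop gives the mean $-\Delta_j$ and the variance $2T\Delta_j$. In ordinary units $\hbar$ enters Eq.~(\ref{langevin}) only through the angular momentum $\hbar\bar S$.

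Equation (\ref{langevin}) belongs to the general class of equations with a fluctuating anisotropy \cite{gip,gp}, and its radiation reaction was considered for small precession in Ref.~\cite{zc}. Its agreement with Eq.~(\ref{main}) answers the question posed in Ref.~\cite{garanin}. For $\hbar\omega_b\ll k_{\rm B}T$ the level spacing at the barrier matters only as a precession frequency, to which a classical damping with higher derivatives responds in the same way. If $\omega_j\gtrsim T$, the quantum statistics of the wells must still be kept in Eq.~(\ref{Gamma}).

In the unbiased case, $k=O(1)$ and $h_z\rightarrow0$, one has $\lambda^2=h_x(1-h_x)$, $\omega_j^2=1-h_x^2$, and $\gamma_\pm=\pm\pi/2$, so that
\[
|\bm\xi_j|^2=\frac{4\pi^2}{h_x^2}\left[\frac{\omega^4}{\sinh^2(\pi\omega/2\lambda)}+\frac{(\omega^2-h_x^2)^2}{\cosh^2(\pi\omega/2\lambda)}\right].
\]
The integral of $v^{2n}/\sinh^2v$ over the real axis is $2\pi^{2n}$ times $1/30$, $1/42$, $1/30$ for $n=2,3,4$. Replacing $\sinh$ by $\cosh$ adds the factor $1-2^{1-2n}$. This yields
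\begin{equation}
\Delta=\nu\,[h_x(1-h_x)]^{5/2}\left[136(1-h_x)^2-\frac{496}{21}h_x(1-h_x)+\frac{56}{15}h_x^2\right],
\label{Deltah}
\end{equation}
and for $\lambda,\Delta\ll T$ the prefactor is elementary:
\begin{equation}
\Gamma_0=\frac{\Delta}{\pi}\sinh\frac{\sqrt{1-h_x^2}}{2T}.
\label{elementary}
\end{equation}
If the barrier is defined with $S$ instead of $\bar S$, as in Ref.~\cite{garanin}, this should be multiplied by $\exp[-(1-h_x)/(2T)]$.

At small fields Eq.~(\ref{elementary}) gives $\Gamma_0\propto S^2h_x^{5/2}$, which differs from the law $S^{3/2}h_x^2$ of Ref.~\cite{garanin}. The reason is that the limits $S\rightarrow\infty$ and $h_x\rightarrow0$ do not commute. Orbits within $T$ of the barrier are close to the separatrix only if
\begin{equation}
r\equiv\bar S\lambda^2/T\gg1 .
\end{equation}

For arbitrary $r$ the rate equations between resonances can be solved in the range $S^{-2}\ll h_x\ll\min(1,T^2)$. There the energy jumps are small compared with both $T$ and $\bar S\lambda^2$, so that the motion is Kramers' energy diffusion \cite{kramers}. The matrix elements are the Fourier coefficients of $\bm\xi$ on the orbit of energy $E$. The variance per period is therefore $2T\Delta(E)$, with $\Delta(E)$ given by the time integral in Eq.~(\ref{Delta}) along this orbit. For level populations $F(E)e^{-E/T}$ the upward flux is $-[T\Delta(E)/2\pi]e^{-E/T}dF/dE$. Integrating at constant flux through both wells, which have equal $\Delta(E)$ to leading order in $h_x$, one finds
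\begin{equation}
\Lambda^{-1}=2\int_{-\infty}^0dE\,e^{E/T}/\Delta(E).
\label{diffusion}
\end{equation}

For $h_x\ll1$ the azimuth $\varphi$ of the spin near the barrier obeys the pendulum equations $\dot\varphi=-(z+h_z)$ and $\ddot\varphi=\lambda^2\sin\varphi$, where $\lambda^2=h_xx_s$ and $x_s^2=1-h_z^2$. Their first integral is
\[
w\equiv\dot\varphi^2/\lambda^2=2(\eta+1-\cos\varphi),\qquad \eta\equiv-E/(\bar S\lambda^2).
\]
The torque is $\xi_x+i\xi_y=-izx_se^{i\varphi}$. It equals $d(e^{i\varphi})/dt$ without bias and $ih_zx_se^{i\varphi}$ for $|h_z|\gg\lambda$. Differentiating twice, one obtains $\Delta=\nu\lambda^5I_0(\eta)$ and $\Delta=\nu h_z^2x_s^2\lambda^3I_1(\eta)$, respectively, where
\begin{equation}
I_0=\int_0^{2\pi}d\varphi\,\sqrt w\left[(w-\cos\varphi)^2+9\sin^2\varphi\right],\qquad
I_1=\int_0^{2\pi}d\varphi\,\frac{w^2+\sin^2\varphi}{\sqrt w}.
\end{equation}
On the separatrix $I_0(0)=136$, in agreement with Eq.~(\ref{Deltah}), and $I_1(0)=24$. Equation (\ref{diffusion}) takes the form
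\begin{equation}
\Lambda=\frac{\nu}{T}\times
\begin{cases}
68\,h_x^{5/2}\,\Phi_0(r), & |h_z|\ll\lambda,\\[2pt]
12\,h_z^2(1-h_z^2)^{7/4}h_x^{3/2}\,\Phi_1(r), & |h_z|\gg\lambda,
\end{cases}
\label{crossover}
\end{equation}
with
\[
\frac1{\Phi_n(r)}=r\int_0^\infty d\eta\,e^{-r\eta}\frac{I_n(0)}{I_n(\eta)} .
\]

For $r\gg1$ one has $\Phi_n\rightarrow1$. For $r\ll1$ one has $\Phi_n\propto1/r$, because $I_0\propto\eta^{5/2}$ and $I_1\propto\eta^{3/2}$ at large $\eta$ and the integral converges without the exponential. Thus $\vartheta\equiv1+d\ln\Phi_n/d\ln r$ passes continuously from 0 to 1, and the local power laws are
\begin{equation}
\Gamma_0\propto S^{1+\vartheta}h_x^{3/2+\vartheta}\quad\text{(unbiased)},\qquad
\Gamma_0\propto S^{1+\vartheta}h_x^{1/2+\vartheta}\quad\text{(biased)}.
\label{exponents}
\end{equation}

The calculations of Ref.~\cite{garanin} have $T\cong1/2$ and $S\le80$, so that $r\cong2Sh_xx_s$ passes through unity in the small-field region. The unbiased law $S^{3/2}h_x^2$ found there is Eq.~(\ref{exponents}) with $\vartheta=1/2$, for both exponents at once. The biased exponents $3/2$ and $0.85$ correspond to $\vartheta=0.5$ and $0.35$. These values do not coincide, but both lie near the middle of the crossover. At the lower end of its range, $h_x\sim S^{-2}$, Eq.~(\ref{exponents}) with $\vartheta=0$ gives $S^{-2}$ and $S^0$, which are the two results of Ref.~\cite{garanin} for $h_x=0$. I have compared only these scaling laws, not the numerical curves themselves.

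It should be noted that the growth $\Gamma_0\propto S^2$ cannot continue indefinitely for a given material. The ratio of the level width to the level spacing near the saddle is of the order of the number of phonon processes per loop, which grows as $\nu\propto S^2$. For $\lambda\sim T$ the secular approximation thus fails at $\Delta\sim T$. As an illustration, for $h_x=0.3$, $T=1/2$, and $\Omega_t=10\,\omega_0$, Eq.~(\ref{Deltah}) gives $\Delta\simeq1.25\nu$, and $\Delta=T$ at $S\simeq550$. For larger spins Eq.~(\ref{main}) describes how the resonances fade and $\Gamma_0$ saturates at its transition-state value. This plateau persists while damping only weakly perturbs the orbit, $\nu\ll S$.

The main result of this work is Eq.~(\ref{main}), which separates the quantum from the classical features of the model. The strong dependence of $\Gamma_0$ on a small transverse field is classical and arises because a slowly precessing spin radiates very little sound. Quantum effects at a well-developed saddle are governed by $\hbar\omega_b/(k_{\rm B}T)$, and they survive the large-spin limit at fixed temperature. If instead $\Delta U/(k_{\rm B}T)$ is held fixed, as an observable relaxation time requires, this ratio and $\hbar\omega_j/(k_{\rm B}T)$ decrease as $1/S$. The spin then becomes classical, but with the damping and noise of Eq.~(\ref{langevin}) in place of those of Brown's equation.

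Raman processes and other sources of damping will limit the smallest rates predicted by Eq.~(\ref{crossover}). Including them for a particle larger than the wavelength of thermal phonons remains to be done.

\end{document}
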